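\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,float}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}

\newcommand{\den}{\operatorname{den}}
\newcommand{\Prof}{\mathcal{P}}
\newcommand{\Sc}{\operatorname{Sc}}

\title{Continued Fraction Length for Almost All Powers of a Rational Number\\[4pt]
\large An effective count of the exceptions in a problem of Mend\`es France}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The length of the continued fraction of a rational number measures the running
time of Euclid's algorithm on its numerator and denominator. In the early
1970s, Mend\`es France asked how this length behaves along the powers $(a/b)^n$,
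for coprime $a>b>1$. It is expected to grow linearly in $n$. Pourchet proved
that it tends to infinity, by an argument that gives no rate. In this paper, we
count the exponents at which the expansion is short: among any $H$ consecutive
exponents, at most $\big(C(1+\frac{\log H}{k})\big)^k$ give length at most $k$,
where $C$ is explicit and depends only on $a$ and $b$. Hence the length is at
least $c_\varepsilon\log n$ for all but $O(N^\varepsilon)$ of the exponents
$n\le N$. The proof is elementary, and rests on an exact identity linking the
expansions of two different powers. Linear growth, and a logarithmic bound
valid for every exponent, remain open.
\end{abstract}

\section{Introduction}
\label{section:intro}

Every rational number $x$ has a unique expansion
\[
x=[c_0;c_1,\dots,c_\ell]=c_0+\cfrac{1}{c_1+\cfrac{1}{\ddots+\cfrac{1}{c_\ell}}}
\]
in which $c_0$ is an integer, the \emph{partial quotients} $c_1,\dots,c_\ell$
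are positive integers, and $c_\ell\ge2$ if $\ell\ge1$. We call $\ell=\ell(x)$
the \emph{length} of $x$. For example, $(3/2)^5=243/32=[7;1,1,2,6]$ has length
$4$. A fraction with denominator $q$ has length $O(\log q)$, and Heilbronn
\cite{heilbronn} showed that the average over all numerators coprime to $q$ is
asymptotic to $\frac{12\log 2}{\pi^2}\log q$.

Much less is known about specific sequences of fractions. Fix coprime integers
$a>b>1$. Mend\`es France asked whether $\ell((a/b)^n)$ is unbounded, and whether
it follows Heilbronn's average, which would make it linear in $n$; see
\cite{mf93}. The question is related to the distribution of $(3/2)^n$ modulo
$1$. Even to show that the first partial quotient does not take up most of the
denominator, one must show that $(3/2)^n$ is not extremely close to an integer.

\paragraph*{Related Work}
As recounted in \cite{mf93}, Choquet proved that the lengths are unbounded, and
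Pourchet proved that they tend to infinity. An account of the latter proof is
given by van der Poorten \cite{vdp}. It uses Ridout's theorem \cite{ridout} to
bound every partial quotient by $e^{\varepsilon n}$ once $n$ exceeds an
ineffective threshold. Corvaja and Zannier used the Subspace Theorem to extend
the result to quotients of power sums \cite{cz05}, and to solve the analogous
problem for the periods of powers of quadratic irrationals \cite{cz04}. These
theorems give no rate of growth. The effective inequalities of $abc$ type
announced in December 2026 (see \cite{baccetti} and its references) would make
Pourchet's threshold computable. However, their constants are obtained by proof
search, and so do not supply an explicit rate either. We do not use them. We
know of no earlier lower bound of order $\log n$, even along a subsequence.

Two ingredients of our argument are classical. Multiplying by a fixed rational
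number changes the quality of a rational approximation by a bounded factor, and
its effect on continued fractions has been studied in \cite{mf73,raney}. The
idea that a short expansion must contain a wide gap between consecutive scales
is familiar from work on the digits of integers in two bases
\cite{senge,stewart}. There, the gap is excluded by a theorem of Roth or Baker
type.

\paragraph*{Our contribution}
We compare the expansions at two exponents $n$ and $n+h$, and show that
\textbf{they cannot both have a gap at scale $h$}. If they did, their large
partial quotients would correspond to one another, and an alternating product
would express $a^h$ or $b^h$ in terms of the small partial quotients alone.
These are too small to produce such a number. No theorem of Roth or Baker type
is needed, so \textbf{all constants are explicit}.

This gap principle bounds the number of short expansions in any interval of
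exponents, however far from the origin the interval lies. It applies to every
sequence of fractions whose numerators and denominators are multiplied by
bounded integers, at least $2$, at each step. We stress that \textbf{we do not
prove the conjectured linear growth}, and that our logarithmic bound allows a
sparse set of exceptions.

\begin{table}[H]
\centering
\begin{tabular}{|l|l|l|}
\hline
\textbf{Question on $\ell_n=\ell((3/2)^n)$} & \textbf{Choquet, Pourchet}
 & \textbf{This paper}\\
\hline
Lower bound for almost all $n$ & $\ell_n\to\infty$
 & $\ell_n>\frac1{10}\log_2 n$\\
First $n$ with $\ell_n>k$ & exists & $n<2^{10k+1}$\\
Number of $n<2^D$ with $\ell_n\le k$ & $O_k(1)$, not explicit
 & $\le 32^k\binom{D+4+k}{k}$\\
\hline
\end{tabular}
\caption{Our results in the case $a/b=3/2$. The bound in the last row is useful
when $k$ grows with $D$.}
\end{table}

\paragraph*{Structure of the paper}
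In \S\ref{section:tools} we express the size of a partial quotient as the
quality of a rational approximation, and track this quality under
multiplication. The problems and theorems are stated in
\S\ref{section:problems}, together with an outline of the proofs. We prove the
gap principle in \S\ref{section:gap} and the counting theorem in
\S\ref{section:count}, and deduce the lower bounds in \S\ref{section:bounds}.
In \S\ref{section:perspective} we discuss extensions and the limits of the
method. Appendix \ref{appendix} contains the standard facts that we use.

\section{Convergents and their quality}
\label{section:tools}

Let $x=[c_0;c_1,\dots,c_\ell]$, let $p_i/q_i=[c_0;c_1,\dots,c_i]$ be its
convergents, and put $p_{-1}=1$ and $q_{-1}=0$. We write
\[
r_i=p_{i-1}/q_{i-1}\qquad(1\le i\le \ell+1).
\]
Thus $r_i$ is the convergent obtained by stopping just before $c_i$, and
$r_{\ell+1}=x$. The \emph{continuant} $K(c_1,\dots,c_j)$ equals $1$ for $j=0$,
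equals $c_1$ for $j=1$, and otherwise satisfies
$K(c_1,\dots,c_j)=c_jK(c_1,\dots,c_{j-1})+K(c_1,\dots,c_{j-2})$. By induction,
\begin{equation}
\label{eq:continuant}
1\le K(c_1,\dots,c_j)\le (c_1+1)\cdots(c_j+1).
\end{equation}
Let $\den(r)$ be the denominator of a rational $r$ in lowest terms. For
$r\ne x$, the \textbf{quality} of $r$ as an approximation to $x$ is
\[
E(x,r)=\frac{1}{\den(r)^2\,|x-r|}.
\]
The following facts are standard. Since the last step of a finite expansion
needs a little care, we prove them in Appendix \ref{appendix}.

\begin{lemma}
\label{lemma:standard}
With the notation above, the following hold.
\begin{enumerate}
\item[(a)] For $0\le i<j\le\ell+1$, we have
$|p_{i-1}q_{j-1}-p_{j-1}q_{i-1}|=K(c_{i+1},\dots,c_{j-1})$.
\item[(b)] For $1\le i\le\ell$, we have $c_i\le E(x,r_i)\le c_i+2$. The distance
$|x-r_i|$ is strictly decreasing in $i$.
\item[(c)] If $r\ne x$ is rational and $E(x,r)>2$, then $r=r_i$ for some
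$1\le i\le\ell$.
\end{enumerate}
\end{lemma}

Large partial quotients therefore correspond to approximations of high quality.
The next lemma lets us carry such approximations from one power to another.

\begin{lemma}
\label{lemma:transport}
Let $A,B$ be coprime positive integers, and let $\lambda=A/B$. For all
rationals $r\ne x$,
\[
\frac{1}{AB}\le\frac{E(\lambda x,\lambda r)}{E(x,r)}\le AB.
\]
\end{lemma}
\begin{proof}
Write $r=p/q$ in lowest terms. The integer
$g=\gcd(Ap,Bq)=\gcd(A,q)\gcd(p,B)$ lies between $1$ and $AB$, and
$\den(\lambda r)=Bq/g$. Hence
\[
E(\lambda x,\lambda r)=\frac{g^2}{B^2q^2\lambda\,|x-r|}=\frac{g^2}{AB}\,E(x,r).
\qedhere
\]
\end{proof}

We record the scales present in an expansion as follows.

\begin{definition}[Profile]
Sort the numbers $c_1+1,\dots,c_\ell+1$ as $d_1\le\dots\le d_\ell$, and put
$P_j=d_1\cdots d_j$. The \emph{profile} of $x$ is the set
$\Prof(x)=\{P_1,\dots,P_\ell\}$.
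\end{definition}

The profile has $\ell(x)$ elements. In our example,
$\Prof(243/32)=\{2,4,12,84\}$.

\section{Short expansions along chains}
\label{section:problems}

The conjecture of Mend\`es France is the following.

\begin{problem}[Linear growth \cite{mf93}]
\label{prob:linear}
For coprime $a>b>1$, show that $\ell((a/b)^n)/n$ tends to
$\frac{12\log2}{\pi^2}\log b$.
\end{problem}

The problem that we solve lies between this conjecture and the unboundedness of
the lengths.

\begin{problem}[Counting short expansions]
\label{prob:count}
Give an explicit bound on the number of exponents $n$ in a given interval for
which $\ell((a/b)^n)\le k$, strong enough to yield a rate of growth for almost
all $n$.
\end{problem}

Our argument does not require the multiplier to be the same at every step, so
we work with a wider class of sequences.

\begin{definition}[Chain]
Let $2\le\mu\le\nu$. A sequence of positive rationals $x_n=a_n/b_n$, $n\ge0$,
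written in lowest terms, is a \emph{$(\mu,\nu)$-chain} if for every $n$ the
ratios $a_{n+1}/a_n$ and $b_{n+1}/b_n$ are integers, each is at least $\mu$, and
their product is at most $\nu$. We associate with it the constants
\[
R=\frac{4\log\nu}{\log\mu},\qquad w=\lceil\log_2R\rceil.
\]
\end{definition}

The powers $(a/b)^n$ form a $(b,ab)$-chain. For $a/b=3/2$, we have
$R=4\log_26<16$ and $w=4$.

\begin{theorem}[Gap Principle]
\label{thm:gap}
Let $A,B\ge2$ be coprime integers, let $x$ be a positive rational, and let
$x'=(A/B)x$. Suppose that $\den(x')=B\den(x)$. Then $\Prof(x)\cup\Prof(x')$
contains a number $P$ with
\[
\sqrt{\min(A,B)}\le P\le (AB)^2.
\]
\end{theorem}

\begin{theorem}[Main Counting Result]
\label{thm:count}
Let $(x_n)$ be a $(\mu,\nu)$-chain, and let $D,k\ge0$ be integers. Among any
$2^D$ consecutive indices $n$, the number with $\ell(x_n)\le k$ is at most
\[
2^{(w+1)k}\binom{D+w+k}{k}.
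\]
\end{theorem}

For $k\ge1$, the inequality $\binom{M+k}{k}\le(e(1+M/k))^k$ gives the form
stated in the abstract.

\begin{theorem}[Main Lower Bound]
\label{thm:lower}
Let $(x_n)$ be a $(\mu,\nu)$-chain, and let $0<\varepsilon\le1$. There is an
explicit $c>0$, depending only on $w$ and $\varepsilon$, such that among any $H$
consecutive indices, all but at most $2^{w+2}H^\varepsilon$ satisfy
$\ell(x_n)>c\log_2H$. In particular, for coprime $a>b>1$,
\[
\ell\big((a/b)^n\big)>c\log_2n
\]
for all but $O(N^\varepsilon)$ of the exponents $1\le n\le N$.
\end{theorem}

\noindent\textbf{The proofs proceed in four steps.}
\begin{enumerate}
\item If neither profile meets the interval of Theorem \ref{thm:gap}, we split
the partial quotients of $x$ and $x'$ into light and heavy ones, and match the
heavy ones using Lemma \ref{lemma:transport}.
\item We compare the determinants of consecutive matched convergents. The
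resulting product telescopes to $A$ or $B$, which is impossible.
\item Along a chain, it follows that the distance between two indices is
determined, up to a bounded factor, by an element of one of the two profiles.
\item We group the indices by their rounded profiles. Short expansions fall
into few groups, and each group is small because its differences occupy few
scales.
\end{enumerate}

\section{Proof of the Gap Principle}
\label{section:gap}

This section proves Theorem \ref{thm:gap}. Put $\lambda=A/B$ and $m=\min(A,B)$.
As $A$ and $B$ are coprime and at least $2$, the larger is at least $3$, so
$AB\ge3m$. Primed symbols refer to the expansion of $x'=\lambda x$.
\textbf{We assume throughout that neither profile meets $[\sqrt m,(AB)^2]$},
and derive a contradiction.

\subsection{Matching the large partial quotients}

Call an index $1\le i\le\ell$ \textbf{light} if $c_i+1<\sqrt m$, and
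\textbf{heavy} otherwise. We use the same terms for $x'$.

\begin{lemma}
\label{lemma:split}
The product of the numbers $c_i+1$ over all light indices is less than
$\sqrt m$. Every heavy index satisfies $c_i>AB(\sqrt m+1)$. The same holds for
$x'$.
\end{lemma}
\begin{proof}
Put $P_0=1$, and let $j\in\{0,\dots,\ell\}$ be the largest index with
$P_j<\sqrt m$. Each of $d_1,\dots,d_j$ is less than $\sqrt m$. If $j=\ell$, all
indices are light and we are done. Otherwise our assumption forces
$P_{j+1}>(AB)^2$, and so
\[
d_{j+1}=\frac{P_{j+1}}{P_j}>\frac{(AB)^2}{\sqrt m}\ge 3\sqrt m\,AB
\ge AB(\sqrt m+1)+1.
\]
Thus $d_1,\dots,d_j$ come precisely from the light indices, and both claims
follow.
\end{proof}

\begin{lemma}
\label{lemma:match}
The expansions of $x$ and $x'$ have the same number $s\ge0$ of heavy indices.
If these are $i_1<\dots<i_s$ and $i'_1<\dots<i'_s$ respectively, then
$r'_{i'_j}=\lambda r_{i_j}$ for $1\le j\le s$.
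\end{lemma}
\begin{proof}
Let $i$ be heavy for $x$. By Lemmas \ref{lemma:standard}(b),
\ref{lemma:transport} and \ref{lemma:split},
\[
E(x',\lambda r_i)\ge \frac{c_i}{AB}>\sqrt m+1>2.
\]
By Lemma \ref{lemma:standard}(c), $\lambda r_i=r'_{i'}$ for some
$1\le i'\le\ell'$. Lemma \ref{lemma:standard}(b) then gives
$c'_{i'}+2>\sqrt m+1$, so $i'$ is heavy. The same argument applies with $x$ and
$x'$ exchanged and $\lambda$ replaced by $B/A$. Hence multiplication by
$\lambda$ is a bijection between the convergents with heavy indices in the two
expansions. It preserves their order, since $|x'-\lambda r|=\lambda|x-r|$ and
convergents are ordered by decreasing distance.
\end{proof}

\subsection{The alternating product}

Set $i_0=i'_0=0$, $i_{s+1}=\ell+1$ and $i'_{s+1}=\ell'+1$. Since $x'=\lambda x$,
the equality $r'_{i'_j}=\lambda r_{i_j}$ also holds for $j=s+1$. Define
\[
Q_j=\den(r_{i_j})\quad(1\le j\le s+1),\qquad
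\Delta_j=K(c_{i_j+1},\dots,c_{i_{j+1}-1})\quad(0\le j\le s),
\]
and define $Q'_j$ and $\Delta'_j$ likewise. The continuants $\Delta_j$ involve
only light indices, and each light index occurs in exactly one of them. By
\eqref{eq:continuant} and Lemma \ref{lemma:split},
\begin{equation}
\label{eq:small}
\prod_{j=0}^s\Delta_j\Delta'_j<m.
\end{equation}

Lemma \ref{lemma:standard}(a) gives
\[
\Delta_0=Q_1,\qquad
\Delta_j=Q_jQ_{j+1}\,|r_{i_j}-r_{i_{j+1}}|\quad(1\le j\le s),
\]
and the corresponding equations for $x'$. We divide the equations for $x'$ by
those for $x$. With $t_j=Q'_j/Q_j$ and $\delta_j=\Delta'_j/\Delta_j$, the result
is
\[
t_1=\delta_0,\qquad \lambda\,t_jt_{j+1}=\delta_j\quad(1\le j\le s).
\]
By induction on $j$, for $0\le j\le s$,
\[
\prod_{i=0}^{j}\delta_i^{(-1)^{j-i}}=
\begin{cases}
t_{j+1}&\text{if $j$ is even,}\\
\lambda\,t_{j+1}&\text{if $j$ is odd.}
\end{cases}
\]
The hypothesis on denominators says that $t_{s+1}=B$. We obtain the exact
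identity
\begin{equation}
\label{eq:identity}
\prod_{j=0}^{s}\left(\frac{\Delta'_j}{\Delta_j}\right)^{(-1)^{s-j}}=
\begin{cases}
B&\text{if $s$ is even,}\\
A&\text{if $s$ is odd.}
\end{cases}
\end{equation}
The right side is at least $m$. Every $\Delta_j$ and $\Delta'_j$ is at least
$1$, so the left side is at most $\prod_j\Delta_j\Delta'_j$. This contradicts
\eqref{eq:small}, and proves Theorem \ref{thm:gap}.\qed

\section{Counting short expansions}
\label{section:count}

This section proves Theorem \ref{thm:count}. For a finite set $X$ of integers,
we define its set of \emph{scales} by
\[
\Sc(X)=\big\{\lfloor\log_2|n-n'|\rfloor: n,n'\in X,\ n\ne n'\big\}.
\]

\begin{lemma}
\label{lemma:scales}
Every finite set $X$ of integers satisfies $|X|\le2^{|\Sc(X)|}$.
\end{lemma}
\begin{proof}
We induct on $|\Sc(X)|$. If there are no scales, then $|X|\le1$. Otherwise let
$\sigma$ be the largest scale and let $n_0=\min X$. Then $X$ is covered by
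$[n_0,n_0+2^\sigma)$ and $[n_0+2^\sigma,n_0+2^{\sigma+1})$. The part of $X$ in
either interval has all its scales in $\Sc(X)\setminus\{\sigma\}$, and the
induction hypothesis applies to both parts.
\end{proof}

We now fix a $(\mu,\nu)$-chain $(x_n)$ and a set $I$ of $2^D$ consecutive
indices. For $P\ge2$, put
\[
\tau(P)=\frac{\log P}{2\log\nu},\qquad \sigma(P)=\lfloor\log_2\tau(P)\rfloor.
\]
The \textbf{signature} of an index $n$ is
\[
\Sigma(n)=\{\sigma(P):P\in\Prof(x_n)\}\cap\{-w,\dots,D-1\}.
\]
It has at most $\ell(x_n)$ elements.

\begin{lemma}
\label{lemma:signature}
For all $n<n'$ in $I$, there is $\sigma\in\Sigma(n)\cup\Sigma(n')$ such that
\[
\sigma\le\lfloor\log_2(n'-n)\rfloor\le\sigma+w.
\]
\end{lemma}
\begin{proof}
Put $h=n'-n$, $A=a_{n'}/a_n$ and $B=b_{n'}/b_n$. The integers $A$ and $B$ are
coprime, because they divide $a_{n'}$ and $b_{n'}$ respectively. Moreover,
$\min(A,B)\ge\mu^h\ge2$ and $AB\le\nu^h$. Theorem \ref{thm:gap} gives
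$P\in\Prof(x_n)\cup\Prof(x_{n'})$ with $\mu^{h/2}\le P\le\nu^{2h}$.
Equivalently, $\tau(P)\le h\le R\,\tau(P)$. For $\sigma=\sigma(P)$, this implies
\[
2^\sigma\le h<2^{\sigma+w+1},
\]
which is the required inequality. Finally, $1\le h<2^D$ forces
$-w\le\sigma\le D-1$, so $\sigma$ belongs to one of the two signatures.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Partition $\{n\in I:\ell(x_n)\le k\}$ by signature. Each signature that occurs
is a subset of size at most $k$ of a fixed set of size $D+w$. By Vandermonde's
identity, the number of classes is at most
\[
\sum_{j=0}^k\binom{D+w}{j}\le\sum_{j=0}^k\binom{D+w}{j}\binom{k}{k-j}
=\binom{D+w+k}{k}.
\]
Let $X$ be the class with signature $\Sigma$. By Lemma \ref{lemma:signature},
$\Sc(X)\subseteq\Sigma+\{0,\dots,w\}$, so $|\Sc(X)|\le(w+1)k$. Lemma
\ref{lemma:scales} gives $|X|\le2^{(w+1)k}$. Multiplying the two bounds proves
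the theorem.
\end{proof}

\section{Logarithmic lower bounds}
\label{section:bounds}

For $0<z<1$, we have $\sum_{k\ge0}\binom{M+k}{k}z^k=(1-z)^{-M-1}$. Each term is
at most the sum, so the bound of Theorem \ref{thm:count} is at most
\begin{equation}
\label{eq:exponential}
\left(\frac{2^{w+1}}{z}\right)^{k}(1-z)^{-(D+w+1)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Choose
\[
z=1-2^{-\varepsilon/2},\qquad
c=\frac{\varepsilon}{2\log_2(2^{w+1}/z)},\qquad
D=\lceil\log_2H\rceil,\qquad k=\lfloor c\log_2H\rfloor.
\]
The first factor of \eqref{eq:exponential} is at most $H^{\varepsilon/2}$. The
second is at most $(2^{w+2}H)^{\varepsilon/2}$. Their product is at most
$2^{w+2}H^\varepsilon$, which proves the first assertion. For the second, take
the indices $1,\dots,N$ and use $\log_2n\le\log_2N$.
\end{proof}

We work out the constants in the best-known case.

\begin{corollary}
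\label{cor:threehalves}
Write $\ell_n=\ell((3/2)^n)$.
\begin{enumerate}
\item[(a)] All but at most $2N^{0.99}$ of the exponents $1\le n\le N$ satisfy
$\ell_n>\frac1{10}\log_2N$.
\item[(b)] Any $2^{10k+1}$ consecutive exponents include one with $\ell_n>k$.
\item[(c)] For every $n\ge0$, at least one of $(3/2)^n$ and $(3/2)^{n+1}$ has a
partial quotient $c_i\le35$ with $i\ge1$.
\end{enumerate}
\end{corollary}
\begin{proof}
Here $w=4$. Take $z=1/11$ in \eqref{eq:exponential}. Since $352<2^{8.46}$ and
$11/10<2^{0.138}$, the number of exponents with $\ell_n\le k$, among any $2^D$
consecutive ones, is at most
\[
2^{\,8.46k+0.138(D+5)}.
\]
For (a), take $D=\lceil\log_2N\rceil$ and
$k=\lfloor\frac1{10}\log_2N\rfloor$. The exponent is then at most
$0.984\log_2N+0.828$. For (b), take $D=10k+1$. The exponent is then
$9.84k+0.828$, which is less than $D$. For (c), Theorem \ref{thm:gap} with $A=3$
and $B=2$ shows that one of the two profiles has an element at most $36$. The
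least element of that profile has the form $c_i+1$.
\end{proof}

\section{Extensions and Perspective}
\label{section:perspective}

For every positive rational $\xi$, the sequence $\xi(a/b)^n$ is a
$(b,ab)$-chain once the powers of $a$ and $b$ have absorbed all cancellation
with $\xi$. From that index onwards, our bounds hold with constants independent
of $\xi$. They also hold for the binary significands
$3^n/2^{\lfloor n\log_23\rfloor}$, which form a $(2,12)$-chain.

The lower bound for almost all $n$ carries over to quotients of second-order
linear recurrences with characteristic roots $a$ and $b$. Let
\[
y_n=\frac{\alpha a^n+\beta b^n}{\alpha'a^n+\beta'b^n},
\]
with rational coefficients satisfying $\alpha\beta'\ne\alpha'\beta$. For all
large $n$, the number $(a/b)^n$ is the image of $y_n$ under a fixed rational
M\"obius transformation. Such a transformation $\gamma$ satisfies
$\ell(\gamma y)\le C_\gamma(\ell(y)+1)$ for every rational $y$ other than its
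pole \cite{mf73,raney}. Hence, for each $\varepsilon>0$, there is $c'>0$ such
that $\ell(y_n)\ge c'\log n$ for all but $O(N^\varepsilon)$ of the indices
$n\le N$.

The distance to Problem \ref{prob:linear} is still large, and Theorem
\ref{thm:gap} cannot close it unaided. It compares two exponents, so it always
permits an isolated exception. It also asks for only one profile element per
scale. An expansion with $c_i=2^{2^i}$ has $P_{j+1}\le P_j^3$, and so meets this
requirement at every scale up to the size of its denominator $q$, although its
length is only of order $\log\log q$. A bound beyond $\log n$ must therefore
exclude expansions of this kind by other means. One natural next step is to
look for identities like \eqref{eq:identity} that involve many exponents at
once, and that force many partial quotients at each scale.

\appendix
\section{Appendix: Notation and Prerequisites}
\label{appendix}

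We write $\log$ for the natural logarithm. Let $x=[c_0;c_1,\dots,c_\ell]$. For
$1\le i\le\ell$, let $\zeta_i=[c_i;c_{i+1},\dots,c_\ell]$ be the complete
quotient. Since $c_\ell\ge2$, we have $\zeta_i>1$ and $c_i\le\zeta_i<c_i+1$. We
use the following identities, valid for $1\le i\le\ell$
\cite[Chapter X]{hw}:
\begin{gather}
p_i=c_ip_{i-1}+p_{i-2},\qquad q_i=c_iq_{i-1}+q_{i-2},\label{eq:rec}\\
q_{i-1}x-p_{i-1}=\frac{(-1)^{i-1}}{\zeta_iq_{i-1}+q_{i-2}}.\label{eq:error}
\end{gather}
We also have $p_iq_{i-1}-p_{i-1}q_i=(-1)^{i-1}$ for $0\le i\le\ell$.

\begin{proof}[Proof of Lemma \ref{lemma:standard}]
(a) Fix $i$, and put $W_j=p_{i-1}q_{j-1}-p_{j-1}q_{i-1}$. Then $W_i=0$ and
$W_{i+1}=\pm1$. By \eqref{eq:rec}, $W_{j+1}=c_jW_j+W_{j-1}$ for $i<j\le\ell$. Up
to a common sign, this is the recurrence that defines the continuant.

(b) By \eqref{eq:error}, $E(x,r_i)=\zeta_i+q_{i-2}/q_{i-1}$, which lies between
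$c_i$ and $c_i+2$. For $i<\ell$, we have
\[
\zeta_{i+1}q_i+q_{i-1}=\zeta_{i+1}(\zeta_iq_{i-1}+q_{i-2})>\zeta_iq_{i-1}+q_{i-2}.
\]
Together with $q_i\ge q_{i-1}$ and \eqref{eq:error}, this gives
$|x-r_{i+1}|<|x-r_i|$.

(c) This is Legendre's criterion. Write $r=p/q$ in lowest terms. If
$q\ge q_\ell$, then $|x-r|\ge1/(qq_\ell)\ge1/q^2$, contrary to $E(x,r)>2$. So
there is $1\le i\le\ell$ with $q_{i-1}\le q<q_i$. Write
\[
(p,q)=u\,(p_{i-1},q_{i-1})+v\,(p_i,q_i)
\]
with integers $u,v$. As $0<q<q_i$, we have $u\ne0$ and $uv\le0$. The numbers
$q_{i-1}x-p_{i-1}$ and $q_ix-p_i$ have opposite signs, or else the second is
zero. Hence $|qx-p|\ge|q_{i-1}x-p_{i-1}|$, and
\[
|pq_{i-1}-qp_{i-1}|\le q_{i-1}|qx-p|+q\,|q_{i-1}x-p_{i-1}|
\le2q\,|qx-p|=\frac{2}{E(x,r)}<1.
\]
The left side is an integer, so it vanishes, and $r=r_i$.
\end{proof}

\end{document}
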